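\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of powers of binomials, a Fourier integral, and~their~Ap\'ery~limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Straub and Zudilin on the Ap\'ery
  limits for sums of powers of binomial coefficients. One exact integral
  replaces their asymptotic analysis and shows that the convergence is
  exponential. It also yields their lower bound for the order of telescoping
  recurrences, without the transcendence of~$\pi$. As a further application,
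  we extend that bound to all recurrences, which proves Franel's conjecture on
  the minimal order.
\end{abstract}

\section{Introduction}

In 1894 and 1895, Franel \cite{franel94,franel95} found second-order
recurrences for the sums
\begin{equation}
  A(n) = A^{(s)}(n) = \sum_{k=0}^n \binom{n}{k}^s \label{eq:A}
\end{equation}
with $s=3$ and $s=4$. For a general positive integer $s$, which we fix from
now on and omit from the notation, he predicted a recurrence of order
\[
  r = \lfloor (s+1)/2 \rfloor .
\]
Here, a recurrence of order $d$ is an equation $P(n,N)A(n)=0$, valid for all
large~$n$, in which $N$ denotes the shift $n\mapsto n+1$ and
\[
  P(n,N) = \sum_{\nu=0}^d p_\nu(n) N^\nu, \qquad
  p_\nu\in\mathbb{C}[n], \quad p_d\neq0 .
\]
The operator and its recurrence are called \emph{telescoping} if, for some
rational function $R(n,k)$,
\begin{equation}
  P(n,N)\binom{n}{k}^s = b(n,k+1)-b(n,k), \qquad
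  b(n,k)=R(n,k)\binom{n}{k}^s . \label{eq:ct}
\end{equation}
As usual in creative telescoping \cite{aeqb}, this means that division by
$\binom{n}{k}^s$ leaves an identity of rational functions.

Following work of Cusick \cite{cusick}, Stoll \cite{stoll} proved that $A(n)$
satisfies a recurrence of order at most~$r$, and van Hoeij
\cite[Remark~6]{hoeij} showed that a telescoping one of order at most $r$
exists. In the other direction, Yuan, Lu and Schmidt \cite{yls} excluded
order~$1$ for $s\geq3$, and Straub and Zudilin obtained the following bound.

\begin{theorem}[{\cite[Theorem~1.1]{sz}}]\label{thm:order}
  No telescoping recurrence for $A(n)$ has order less than~$r$.
\end{theorem}

They derived it from their main theorem, which concerns \emph{Ap\'ery limits}.
These are limits of quotients of two solutions of one recurrence, so named
because of their role in Ap\'ery's work \cite{apery} on~$\zeta(3)$.
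Chamberland and Straub \cite[Section~7]{cs} had conjectured that, for the sums
\eqref{eq:A}, rational multiples of $\pi^2,\pi^4,\dots,\pi^{2r-2}$ arise in
this way. The solutions found in \cite{sz} are the Taylor coefficients of
\begin{equation}
  A(n,t) = \sum_{k=0}^n \binom{n}{k}^s
  \left[\prod_{j=1}^k\left(1-\frac{t}{j}\right)
  \prod_{j=1}^{n-k}\left(1+\frac{t}{j}\right)\right]^{-s}
  = \sum_{j\geq0} A_j(n)\,t^{2j} . \label{eq:At}
\end{equation}
This function lies in $\mathbb{Q}(t)$, is analytic for $|t|<1$, and is even by
the symmetry $k\mapsto n-k$. Thus $A_j(n)\in\mathbb{Q}$ and $A_0(n)=A(n)$. We
also put
\[
  \Phi(t) = \left(\frac{\pi t}{\sin \pi t}\right)^s
  = \sum_{j\geq0}\varphi_j\,\pi^{2j}t^{2j},
  \qquad
  \theta=\max\left\{\frac12,\ \cos\frac{\pi}{s}\right\}<1 .
\]
Our main purpose is a simple proof of the next statement, which is
\cite[Theorem~1.3]{sz} with an error term added.

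\begin{theorem}\label{thm:main}
  The sequences $A_0(n),\dots,A_{r-1}(n)$ satisfy every telescoping recurrence
  for $A(n)$ once $n$ is large enough. Moreover, for each $j\geq0$, the number
  $\varphi_j$ is a positive rational and
  \begin{equation}
    \frac{A_j(n)}{A(n)} = \varphi_j\,\pi^{2j}+O(n^s\theta^n)
    \qquad\text{as } n\to\infty . \label{eq:limits}
  \end{equation}
\end{theorem}

\begin{proof}
  If $P$ is telescoping and $n$ is large, then $P(n,N)A(n,t)=O(t^s)$ by
  Theorem~\ref{thm:rec} below. The coefficient of $t^{2j}$ therefore vanishes
  for $2j<s$, that is, for $j<r$. Theorem~\ref{thm:lim} below gives
  $A(n,t)/A(n)=\Phi(t)+O(n^s\theta^n)$ uniformly for $|t|\leq1/2$, and
  Cauchy's coefficient estimate turns this into \eqref{eq:limits}. Finally,
  $\varphi_j$ is rational because $(\sin t)/t\in1+t^2\mathbb{Q}[[t^2]]$, and it
  is positive because $\Phi(t)=\prod_{\ell\geq1}(1-t^2/\ell^2)^{-s}$.
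\end{proof}

The limit is obtained in \cite{sz} from the asymptotics of both $A(n,t)$ and
$A(n)$. This involves Stirling's formula, a Gaussian approximation in a window
around $k=n/2$, the evaluation of a theta sum, and estimates of three error
sums. We need none of these. Instead, we extend the sum in \eqref{eq:At} to all
integers $k$ and recognise it as a Fourier series. The result is an integral in
which $t$ does not appear at all near the maximum of the integrand, so that the
trivial bound proves the limit. The bilateral sum also shortens the proof of
the recurrence, since it leaves no boundary terms.

Sections~\ref{sec:rec} and~\ref{sec:lim} contain the two results quoted above.
In Section~\ref{sec:order} we read off Theorem~\ref{thm:order} from the same
integral, whereas \cite{sz} appeals to the transcendence of~$\pi$.
Section~\ref{sec:all}, on which the earlier sections do not depend, removes the
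telescoping hypothesis.

\begin{theorem}\label{thm:all}
  Every recurrence for $A(n)$ has order at least $r$ and is satisfied, for
  large $n$, by $A_0(n),\dots,A_{r-1}(n)$.
\end{theorem}

With Stoll's upper bound, this shows that the minimal order is exactly~$r$.
That problem was left open in \cite{cs,sz}, and we know of no earlier solution.

\begin{remark}
  Several ingredients are borrowed. The function \eqref{eq:At}, its expression
  through shifted binomial coefficients, and the substitution $k\mapsto k-t$
  in \eqref{eq:ct} are due to Straub and Zudilin \cite{sz}. The use of the
  rational function in \eqref{eq:sine} for this problem was suggested by
  Zudilin, as reported in \cite[Section~7]{cs}. The integral
  \eqref{eq:cauchy} goes back to Cauchy, and the Fourier analysis of binomial
  series is classical: see Boas and Pollard \cite{bp} and, for recent work on
  shifted sums of first powers, Mancini \cite{mancini}. At $t=0$,
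  Lemma~\ref{lem:int} is the familiar constant term formula for $A(n)$, whose
  analogue for alternating sums is used by de Bruijn
  \cite[Section~4.7]{debruijn}.

  The closest sequel to \cite{sz} is by Dougherty-Bliss and Zeilberger
  \cite{dbz}, who extend the construction \eqref{eq:At} to other sums. They
  explain the limit by concentration near $k=n/2$ and point out its
  exponential convergence, but refer to \cite{sz} for the proof of the general
  theorem.
\end{remark}

\section{A bilateral solution of the telescoping recurrence}\label{sec:rec}

For an integer $n\geq0$ and complex $x$, the reflection formula
$\Gamma(1+x)\Gamma(1-x)=\pi x/\sin\pi x$ gives
\begin{equation}
  \binom{n}{x} := \frac{n!}{\Gamma(x+1)\Gamma(n-x+1)}
  = \frac{\sin\pi x}{\pi}\,\frac{n!}{x(1-x)(2-x)\cdots(n-x)} .
  \label{eq:sine}
\end{equation}
We shall work with the series
\[
  F(n,t) = \sum_{k\in\mathbb{Z}}\binom{n}{k-t}^s, \qquad n\geq1,\quad |t|<1,
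\]
for which $F(n,0)=A(n)$.

\begin{lemma}\label{lem:complete}
  Let $0<\tau<1$. For $n\geq1$ and complex $t$ with $|t|\leq\tau$, the series
  $F(n,t)$ converges absolutely and uniformly, and
  \[
    A(n,t) = \Phi(t)F(n,t)+O(|t|^s)
  \]
  with a constant that depends only on $s$ and $\tau$.
\end{lemma}

\begin{proof}
  For $0\leq k\leq n$, we have
  $\Gamma(k+1-t)=k!\,\Gamma(1-t)\prod_{j=1}^k(1-t/j)$, and likewise with
  $(n-k,-t)$ in place of $(k,t)$. Hence the $k$th summand of \eqref{eq:At}
  equals $\Phi(t)\binom{n}{k-t}^s$. The other indices are $k=-\ell$ and
  $k=n+\ell$ with $\ell\geq1$. For these, the linear factors in the
  denominator of \eqref{eq:sine} at $x=k-t$ have, in some order, moduli at
  least $\ell-\tau,\ \ell,\ \ell+1,\dots,\ell+n-1$. Therefore
  \[
    \left|\binom{n}{k-t}\right| \leq \frac{|\sin\pi t|}{\pi(\ell-\tau)\ell},
  \]
  and the $s$th powers of these bounds add up to $O(|t|^s)$.
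\end{proof}

\begin{theorem}\label{thm:rec}
  Let $P$ be telescoping. For each sufficiently large $n$,
  \begin{equation}
    P(n,N)F(n,t)=0 \qquad\text{for } |t|<1, \label{eq:PF}
  \end{equation}
  and hence $P(n,N)A(n,t)=O(t^s)$ as $t\to0$.
\end{theorem}

\begin{proof}
  Take $n\geq1$ larger than the degree in $k$ of the numerator of $R$, and so
  large that the denominator of $R(n,\cdot)$ is not the zero polynomial. By
  \eqref{eq:sine}, $\binom{n}{x}=O(|x|^{-n-1})$ for real $x\to\pm\infty$, so
  that $b(n,x)\to0$.

  For all but finitely many $t\in(0,1)$, the set $\mathbb{Z}-t$ contains no
  pole of $R(n,\cdot)$. Since \eqref{eq:ct} amounts to an identity of rational
  functions, it then holds at every point of $\mathbb{Z}-t$. Summing it over
  these points gives $P(n,N)F(n,t)=0$, and \eqref{eq:PF} follows because $F$
  is analytic in~$t$. The last claim is now immediate from
  Lemma~\ref{lem:complete}.
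\end{proof}

\section{Proof of the Ap\'ery limits by a Fourier integral}\label{sec:lim}

Write $e(v)=\exp(2\pi i v)$ and $I=(-\frac12,\frac12]$. For integers $n\geq0$
and complex $x$,
\begin{equation}
  \binom{n}{x} = \int_I (1+e(v))^n e(-xv)\,dv . \label{eq:cauchy}
\end{equation}
Indeed, both sides equal $(\sin\pi x)/(\pi x)$ when $n=0$, and both obey
Pascal's rule $f_{n+1}(x)=f_n(x)+f_n(x-1)$.

For $u=(u_1,\dots,u_s)\in I^s$, let
\[
  \sigma(u)=u_1+\dots+u_s, \qquad G(u)=\prod_{j=1}^s 2\cos\pi u_j \geq0,
\]
and let $T=\{u\in I^s:\sigma(u)\in\mathbb{Z}\}$. The first $s-1$ coordinates
of a point of $T$ are arbitrary and determine the last one. We give $T$ the
measure $du=du_1\cdots du_{s-1}$, of total mass~$1$. (For $s=1$, it is a single
point of mass~$1$.)

\begin{lemma}\label{lem:int}
  For $n\geq1$ and $|t|<1$,
  \begin{equation}
    F(n,t) = \int_T (-1)^{n\sigma(u)}\,G(u)^n\,e(t\sigma(u))\,du .
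    \label{eq:int}
  \end{equation}
\end{lemma}

\begin{proof}
  The function $g(v)=(1+e(v))^ne(tv)$ vanishes at $v=\pm\frac12$, so its
  restriction to $I$ defines a continuous function on $\mathbb{R}/\mathbb{Z}$.
  By \eqref{eq:cauchy}, its $k$th Fourier coefficient is $\binom{n}{k-t}$. The
  $s$-fold convolution $g*\dots*g$ is thus a continuous function with the
  absolutely summable Fourier coefficients $\binom{n}{k-t}^s$, and so it equals
  its Fourier series everywhere. At the origin, this says that
  \[
    F(n,t)=\int_T g(u_1)\cdots g(u_s)\,du .
  \]
  It remains to insert $1+e(v)=e(v/2)\cdot2\cos\pi v$.
\end{proof}

\begin{theorem}\label{thm:lim}
  Let $0<\tau<1$. Uniformly for $|t|\leq\tau$, as $n\to\infty$,
  \[
    \frac{A(n,t)}{A(n)} = \Phi(t)+O(n^s\theta^n) .
  \]
\end{theorem}

\begin{proof}
  Subtracting the case $t=0$ from \eqref{eq:int}, we get
  \[
    |F(n,t)-A(n)| \leq \int_T G(u)^n\,|e(t\sigma(u))-1|\,du .
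  \]
  The last factor is bounded, and it vanishes unless $|\sigma(u)|\geq1$. In
  that case some $|u_j|$ is at least $1/s$, whence $G(u)\leq2^s\theta$. Since
  $2^s\theta\geq1$, Lemma~\ref{lem:complete} yields
  \[
    A(n,t)=\Phi(t)A(n)+O(2^{sn}\theta^n).
  \]
  Now divide by $A(n)$, whose largest summand is at least $(2^n/(n+1))^s$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The order of telescoping recurrences}\label{sec:order}

We split the integral \eqref{eq:int} according to the value of $\sigma$.
Discarding the points where $G=0$ leaves the sets
\[
  T_m=\left\{u\in\left(-\tfrac12,\tfrac12\right)^s:\sigma(u)=m\right\},
\]
which are nonempty exactly for $|m|<s/2$, that is, for $|m|<r$. As
$T_{-m}=-T_m$, we obtain
\begin{equation}
  F(n,t)=c_0(n)+2\sum_{m=1}^{r-1}c_m(n)\cos2\pi mt,
  \qquad c_m(n)=(-1)^{mn}\int_{T_m}G(u)^n\,du . \label{eq:trig}
\end{equation}
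By the concavity of $\log\cos$, the maximum of $G$ on $T_m$ is attained at
$(m/s,\dots,m/s)$. The $L^n$-norms of $G$ on $T_m$ tend to this maximum, so
\begin{equation}
  \lim_{n\to\infty}|c_m(n)|^{1/n}=\lambda_m
  :=\left(2\cos\frac{\pi m}{s}\right)^s,
  \qquad \lambda_0>\lambda_1>\dots>\lambda_{r-1}>0 . \label{eq:growth}
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:order}}]
  Let $P$ be telescoping of order $d$. Choose $n_0\geq1$ such that
  \eqref{eq:PF} holds and $p_d(n)\neq0$ for all $n\geq n_0$. The solutions of
  the recurrence on this range are determined by $d$ initial values, so they
  form a space of dimension~$d$. Because the cosines in \eqref{eq:trig} are
  linearly independent, this space contains $c_0,\dots,c_{r-1}$. These $r$
  sequences have distinct growth rates by \eqref{eq:growth}, so they are
  linearly independent. Hence $d\geq r$.
\end{proof}

\begin{example}
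  Let $s\geq3$. Comparing coefficients of $t^2$ in Lemma~\ref{lem:complete}
  and \eqref{eq:trig} gives
  \[
    s\,\zeta(2)A(n)-A_1(n)=4\pi^2\sum_{m=1}^{r-1}m^2c_m(n).
  \]
  The error is thus an explicit integral, as in Beukers' treatment
  \cite{beukers} of Ap\'ery's limits. By \eqref{eq:growth}, the exact rate of
  convergence is
  \[
    \lim_{n\to\infty}\left|\frac{A_1(n)}{A(n)}-s\,\zeta(2)\right|^{1/n}
    =\cos^s\frac{\pi}{s}.
  \]
\end{example}

\begin{remark}
  Each $\lambda_m$ has the shape $(\xi+\xi^{-1})^s$ with $\xi$ a root of
  unity. Van Hoeij \cite[Section~7]{hoeij} observed such numbers empirically
  as characteristic roots of the minimal telescoping operator.
\end{remark}

\section{The order of arbitrary recurrences}\label{sec:all}

The telescoping hypothesis has served only to establish \eqref{eq:PF}. To
dispense with it, we write the $c_m$ as Laplace transforms of functions whose
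singularities lie at different points. Passing from a recurrence for moments
to the singularities of a distribution is a familiar device; see, for
instance, \cite{bswz}.

Assume that $s\geq3$. Put $y_m=-\log\lambda_m$ for $0\leq m<r$ and
$y_r=\infty$, so that $y_0<y_1<\dots<y_r$. For $0\leq m<r$, let
$\mathcal{W}_m$ be the vector space of continuous functions
$W\colon\mathbb{R}\to\mathbb{C}$ of at most polynomial growth that vanish on
$(-\infty,y_m]$ and are real analytic on $(y_m,\infty)$. For $n\geq1$, write
\[
  \widehat{W}(n)=\int_{\mathbb{R}}e^{-ny}W(y)\,dy .
\]

\begin{lemma}\label{lem:volume}
  For $0\leq m<r$, there is a function $V_m\in\mathcal{W}_m$ such that
  $c_m(n)=(-1)^{mn}\,n\,\widehat{V}_m(n)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
  Let $h=-\log G$, and let $V_m(y)$ be the measure of $\{u\in T_m:h(u)<y\}$.
  The formula for $c_m(n)$ follows from Fubini's theorem and
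  $G(u)^n=n\int_{h(u)}^\infty e^{-ny}\,dy$.

  In the coordinates $u_1,\dots,u_{s-1}$, the set $T_m$ is bounded, open and
  convex. The function $h$ is real analytic on it and tends to $\infty$ at the
  boundary. Its Hessian is positive definite because $(-\log\cos\pi v)''>0$.
  Hence $h$ takes its minimum $y_m$ at a single point $u^*$. It follows that
  $V_m(y)=0$ for $y\leq y_m$ and that $V_m(y)\to0$ as $y\downarrow y_m$.
  Also, $0\leq V_m\leq1$.

  Along a ray $u^*+\rho\omega$ with $|\omega|=1$, the function $h$ increases
  from $y_m$ to $\infty$, with positive derivative for $\rho>0$. So, for
  $y>y_m$, the equation $h(u^*+\rho\omega)=y$ has a unique solution
  $\rho(y,\omega)>0$. It is real analytic in $(y,\omega)$ by the implicit
  function theorem. In polar coordinates,
  \[
    V_m(y)=\frac{1}{s-1}\int_{|\omega|=1}\rho(y,\omega)^{s-1}\,d\omega,
  \]
  and this is real analytic for $y>y_m$ because the sphere is compact.
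\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:all}}]
  For $s\leq2$, we have $r=1$ and the claim is trivial. Let $s\geq3$, and
  suppose that $P(n,N)A(n)=0$ for large~$n$.

  The space $\mathcal{W}_m$ is closed under multiplication by $e^{-y}$ and
  under integration from $-\infty$ to $y$. These operations replace
  $\widehat{W}(n)$ with $\widehat{W}(n+1)$ and $\widehat{W}(n)/n$,
  respectively. Choose an integer $D$ larger than the degrees of all the
  $p_\nu$, so that each $n^{-D}(n+\nu)p_\nu(n)$ is a polynomial in $1/n$. By
  Lemma~\ref{lem:volume}, there are then $W_m\in\mathcal{W}_m$ such that, for
  all $n\geq1$,
  \begin{align}
    n^{-D}P(n,N)c_m(n)
    &=(-1)^{mn}\sum_{\nu=0}^d(-1)^{m\nu}\,\frac{(n+\nu)p_\nu(n)}{n^D}\,
      \widehat{V}_m(n+\nu) \nonumber\\
    &=(-1)^{mn}\,\widehat{W}_m(n). \label{eq:Wm}
  \end{align}

  Put $W=W_0+2(W_1+\dots+W_{r-1})$. Since $A=c_0+2(c_1+\dots+c_{r-1})$ by
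  \eqref{eq:trig}, there is an integer $q\geq2$ such that
  $\widehat{W}(2q+2\ell)=0$ for all integers $\ell\geq0$. With $x=e^{-2y}$,
  this reads
  \[
    \int_0^{\lambda_0^2}x^{\ell}\cdot
    x^{q-1}W\!\left(-\tfrac12\log x\right)dx=0 \qquad(\ell\geq0).
  \]
  The function multiplying $x^\ell$ extends continuously to $x=0$, so the
  Weierstrass approximation theorem implies that $W=0$.

  On $(y_0,y_1)$ we have $W=W_0$. Thus $W_0$ vanishes on this interval and, by
  analyticity, everywhere. Next, $W=2W_1$ on $(y_1,y_2)$, which forces
  $W_1=0$. Continuing in this way, we find that all the $W_m$ are zero. By
  \eqref{eq:Wm}, $P$ annihilates every $c_m$, so \eqref{eq:PF} holds for all
  $n\geq1$. The argument of Section~\ref{sec:order} now gives $d\geq r$, and
  Lemma~\ref{lem:complete} gives $P(n,N)A_j(n)=0$ for $j<r$.
\end{proof}

\section{Conclusions}

All of our results come from the fact that the bilateral sum $F(n,t)$ is an
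even trigonometric polynomial in $t$ whose $r$ coefficients grow at different
exponential rates. The dominance of the constant coefficient accounts for the
Ap\'ery limits, and the number of coefficients accounts for Franel's value of
the order. We have not addressed the uniqueness assertions in the conjectures
of \cite{cs}, or the degrees of the coefficients of the minimal recurrence, for
which \cite{sz} records a conjectural formula of Bostan.

The essential property of $\binom{n}{x}$ is that it is the Fourier transform of
an $n$th power supported on a fixed interval. It would be interesting to know
which other binomial sums can be handled through such a representation.

\end{document}
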